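# QRAT is as strong as G: a collapse of the strongest QBF and DQBF proof systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the certification format QRAT p-simulates the full quantified sequent calculus G, and that on QBFs G p-simulates Chew and Peitl's Frege system with independent extension. Hence QRAT, DQRAT, G and independent extension are all p-equivalent on false QBFs. On false DQBFs, we prove that unmodified DQRAT, independent extension and Cook's relativized calculus G(R) are p-equivalent. We also simulate the tautology-free dependency scheme.

## 1. Introduction

Four refutation systems stand at the top of the known hierarchy for quantified Boolean formulas (QBFs) and dependency QBFs (DQBFs):

- the sequent calculus **G** of Krajíček and Pudlák [14], which can cut on arbitrary QBFs;
- the clausal format **QRAT** of Heule, Seidl and Biere [11];
- its DQBF version **DQRAT**, due to Blinkhorn [3];
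- Chew and Peitl's IndExtFrege+∀red [6], which we call **IndExt**.

Write P ≤ Q if Q p-simulates P, and P ≡ Q if each p-simulates the other.

### Previous results

The best known relations were

$$\text{eFrege}{+}\forall\text{red}\le \mathrm{QRAT}\le \mathrm G\le \mathrm{IndExt}\ \text{ on QBFs},\qquad \mathrm{DQRAT}\le \mathrm{IndExt}\ \text{ on DQBFs}.$$

Chew and Heule [5] proved QRAT ≤ G and suggested G as a guide to formats stronger than QRAT. To our knowledge, QRAT was not known to simulate even the fragment G₁.

Chew and Peitl [6] proved the two simulations by IndExt. They asked whether any of the systems they simulate can simulate IndExt in return, and they suspected that DQRAT is weaker. They also left open the simulation of the tautology-free dependency scheme [1]. In 2026 they proved that DQRAT becomes equivalent to IndExt when a new dependency scheme $\mathcal D^{\forall\mathrm{pure}}$ is added as an extra rule [7].

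### New results

**Theorem 1.** On false prenex CNF QBFs, QRAT ≡ G ≡ IndExt ≡ DQRAT.

**Theorem 2.** On false DQBFs with CNF matrix, DQRAT ≡ IndExt ≡ G(R). Here G(R) is G with uninterpreted relation symbols [8].

**Theorem 3.** From any DQBF, IndExt derives in polynomial size a copy of the matrix whose variables have at most the dependencies kept by the tautology-free scheme. The derivation is computable in polynomial time.

The central new simulation is G ≤ QRAT. Theorems 1 and 2 have the following consequences.

1. Every refutation of a QBF in G, IndExt or DQRAT+$\mathcal D^{\forall\mathrm{pure}}$ translates in polynomial time into QRAT. In these systems, passing through nonlinear prefixes gives at most a polynomial advantage on QBFs.
2. The extra rule of [7] can be eliminated from DQRAT at polynomial cost.
3. On unsatisfiable propositional CNFs, QRAT has the full strength of G. DRAT is equivalent to Extended Frege [12]. So DRAT p-simulates QRAT on CNFs if and only if Extended Frege p-simulates G on tautologies.

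**New variables.** We use QRAT as defined in [6], where fresh variables of either type may be added to the prefix. Our simulation puts all new variables to the right of the input prefix. It therefore also works for versions of QRAT that restrict or forbid prefix changes, once polynomially many vacuous quantifiers are appended to the input. Some supply of universal variables is necessary unless Extended Frege p-simulates G on tautologies, because QRAT without universal variables is DRAT.

**The idea.** QRAT can expand a universal variable [11, 13], but each expansion doubles the formula. We immediately fold the two halves together again along a different universal variable. The formula returns to its original size, and a quantifier has moved. Repeating this, QRAT can copy a derived QBF and interleave its quantifiers with those of other derived QBFs. That suffices to perform every rule of G.

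## 2. Definitions

Propositional formulas use 0, 1, ¬, ∧, ∨. Other connectives are abbreviations, including $\mathrm{ite}(c,a,b)=(c\wedge a)\vee(\neg c\wedge b)$. Substitution $F[t/x]$ always avoids capture.

"By Frege" means by a polynomial-size Frege derivation. We need only case distinctions, De Morgan's laws and replacement of equivalent subformulas. All our constructions run in polynomial time. Tautological clauses are discarded.

In a DQBF, each existential variable $x$ has a set $D_x$ of universal variables on which it depends. In a QBF, these are the universal variables to its left. Put $D_u=\{u\}$ for universal $u$, and let $D(F)$ be the union of the $D_y$ over the free variables $y$ of $F$.

For universal $u$, a *$u$-path* is a sequence $C_1,p_1,C_2,\dots,p_{k-1},C_k$ of matrix clauses and literals with $p_j\in C_j$ and $\bar p_j\in C_{j+1}$. The *pivots* $\mathrm{var}(p_j)$ must be existential variables depending on $u$, and consecutive pivots must differ.

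### QRAT and DQRAT

Our constructions use only the following steps.

- Add a fresh variable to the prefix, or delete a clause.
- **ATA.** Add a clause $C$ if unit propagation refutes the matrix together with $\neg C$. This includes resolution and weakening.
- **Definition.** Let $e$ be existential and absent from the matrix. Add the usual clauses defining $e$ as a constant, copy, negation, conjunction, disjunction or ite of other variables. In QRAT these variables must be left of $e$. In DQRAT their dependency sets must be contained in $D_e$. This is a special case of RAT addition on $e$, since every resolvent on $e$ is tautological on those variables.
- **EUR** (QRAT). Remove a literal $l$ of a universal variable $u$ from a clause $C$ if no $u$-path leads from $C$ to a clause containing $\bar l$.
- **UR** (DQRAT). Replace $C\vee l$ by $C$ if $l$ is universal and $\mathrm{var}(l)\notin D(C)$.
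- **DRRS** (DQRAT). Remove $u$ from $D_x$ unless $x$ is a pivot on a $u$-path from a clause containing $u$ to a clause containing $\bar u$.

### IndExt

Lines are propositional formulas. One may use matrix clauses and Frege rules, and add fresh variables to the prefix. There are two further rules.

- **Reduction.** From $L$ infer $L[b/u]$, where $b\in\{0,1\}$, $u$ is universal, and no existential variable of $L$ depends on $u$.
- **Independent extension.** Introduce $\alpha\to(v\leftrightarrow B)$. Here $\alpha$ is a partial assignment to universal variables, and $v$ is a fresh existential variable with $D_v=D(B)\setminus\mathrm{var}(\alpha)$.

In [6], $B$ is a conjunction or disjunction of literals. Allowing any propositional $B$ is equivalent: first name its subformulas using empty $\alpha$.

### G and G(R)

G is the classical sequent calculus for QBFs, with cut and with dag-like proofs. As usual, free and bound variables are separate sorts. A refutation of $\Phi$ is a proof of $\Phi\vdash$.

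G(R) also has atoms $R(B_1,\dots,B_k)$ and axioms saying that equivalent arguments give equivalent atoms. For a DQBF $\Phi$ with universal variables $U$ and matrix $\varphi$, we use one symbol $R_x$ for each existential variable $x$. A refutation is a proof of $\mathrm{Sk}(\Phi)\vdash$, where

$$\mathrm{Sk}(\Phi)=\forall U\,\varphi[R_x(D_x)/x]_x .$$

### Results used without proof

Besides the standard simulation of Frege by extended resolution [10], we use:

- QRAT ≤ G on false QBFs [5];
- DQRAT ≤ IndExt on false DQBFs [6];
- IndExt is p-equivalent to its clausal version IndExtQURes [6]. That system has resolution, universal reduction, fresh variables, and the three clauses of an independent extension $\alpha\to(v\leftrightarrow\neg(y_1\wedge y_2))$.

## 3. QRAT p-simulates G

### 3.1 An intermediate calculus

A derivation in the calculus **X** maintains a linear prefix and a growing set $\Gamma$ of propositional formulas. We write $<$ for the left-to-right order of the prefix. A variable is *unused* if it occurs in no member of $\Gamma$.

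On input $\Pi\varphi$, the derivation starts with prefix $\Pi$ and $\Gamma=\{\varphi\}$. It is a refutation if it derives 0. The rules are:

- **(New)** Insert a fresh variable of either type into the prefix.
- **(Frege)** Apply a Frege axiom or rule.
- **(Def)** Add $e\leftrightarrow B$, where $e$ is an unused existential variable and all variables of $B$ are left of $e$.
- **(Exp)** Let $F\in\Gamma$, let $u$ be universal, and let $b\in\{0,1\}$. Let $E$ be the set of existential variables of $F$ right of $u$. Choose distinct unused existential variables $e'>e$ for $e\in E$, and add $F[b/u,E'/E]$.

When $E$ is empty, (Exp) is universal reduction.

**Lemma 4.** X ≤ QRAT.

*Proof.* Encode each $F\in\Gamma$ by a clause set $T(F)$. It has a private existential *gate variable* for every node of the syntax tree of $F$, including the leaves. It consists of the gate definitions and the unit clause for the root. Gate variables lie right of all variables of the X-prefix, in order of creation. We maintain that the QRAT matrix is $\bigcup_{F\in\Gamma}T(F)$.

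To obtain $T(\varphi)$ initially, or $T(F)$ for the conclusion of a Frege step, define the gates and derive the root by the standard extended resolution simulation. Then delete all clauses outside the encodings.

For (Def), insert temporary gates for $B$ immediately left of $e$. Define them, and define $e$ as a copy of their root. Derive $T(e\leftrightarrow B)$ as before, and delete the temporary definitions, including that of $e$.

For (Exp), let $l$ be the literal of $u$ falsified by $u=b$. Let $E^+$ consist of $E$ and the gates of $T(F)$. Give each of these gates $g$ a fresh copy $g'$ at the right end of the prefix. Then do the following.

1. Define $e'\leftrightarrow e$ for every $e\in E^+$.
2. For every $C\in T(F)$ not containing $\bar l$, add by ATA the clause obtained by priming its $E^+$-variables. Call the set of these clauses $\chi$.
3. Delete the definitions from step 1.

Every existential variable of $\chi$ right of $u$ is primed, and primed variables now occur only in $\chi$. So a $u$-path that starts in $\chi$ stays in $\chi$, where $\bar l$ does not occur. EUR therefore removes $l$ from all clauses of $\chi$.

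The result is $T(F[b/u,E'/E])$. Indeed, $u$ occurred only in leaf definitions $g\leftrightarrow u$, and each of these has become the unit clause saying $g'=b$.

Finally, $T(0)$ yields the empty clause by one resolution. ∎

### 3.2 Moving quantifiers

**Lemma 5.** Let $F\in\Gamma$. Let $z_1<\dots<z_n$ be prefix variables such that all other variables of $F$ are left of $z_1$. Let $w_1<\dots<w_n$ be right of $z_n$. Suppose that each $w_i$ has the same type as $z_i$ and that the existential $w_i$ are unused. Then X derives $F[\vec w/\vec z]$ in size polynomial in $|F|+n$.

The universal $w_i$ may already occur in $\Gamma$.

*Proof.* A *stand-in* for an existential $w_j$ is a fresh existential variable inserted immediately left of $w_j$. It lies right of $z_n$, of $w_1,\dots,w_{j-1}$, and of all earlier stand-ins for $w_j$.

Put $F_{n+1}=F$. For $i=n,\dots,1$ we derive a formula $F_i$. It is $F$ with each $z_j$, $j\ge i$, replaced by $w_j$ if $z_j$ is universal, and by a stand-in for $w_j$ otherwise.

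If $z_i$ is existential, create a stand-in $e$ for $w_i$, define $e\leftrightarrow z_i$, and replace $z_i$ by $e$ using Frege.

Suppose $z_i$ is universal. Let $E$ be the set of stand-ins occurring in $F_{i+1}$. These are exactly its existential variables right of $z_i$. For each $e\in E$, create three new stand-ins $e^0<e^1<e^*$ for the same target. Two applications of (Exp) give

$$F_{i+1}[0/z_i,\,E^0/E]\qquad\text{and}\qquad F_{i+1}[1/z_i,\,E^1/E].$$

Each $e^*$ is right of $w_i$, so we may define

$$e^*\leftrightarrow\mathrm{ite}(w_i,e^1,e^0).$$

By cases on $w_i$, Frege derives $F_i:=F_{i+1}[w_i/z_i,\,E^*/E]$.

At the end, define each existential $w_j$ as a copy of its last stand-in, and replace. Every $F_i$ is a renaming of $F$, so each of the $n$ rounds has polynomial size. ∎

### 3.3 Quantified formulas inside X

In the rest of this section, QBFs are in negation normal form. They need not be closed or prenex. We write $\bar A$ for the De Morgan dual of $A$.

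Number the quantifier occurrences of $A$ from left to right. Let $A\langle\vec z\rangle$ be the propositional formula obtained by erasing the quantifiers and writing $z_i$ for the variable bound by the $i$th one. The tuple $\vec z$ *fits* $A$ if:

- $z_1<\dots<z_n$;
- $z_i$ has the type of the $i$th quantifier;
- all free variables of $A$ are prefix variables left of $\vec z$.

We say that $A$ is *asserted* if $A\langle\vec z\rangle\in\Gamma$ for some fitting $\vec z$. By Lemma 5, we can then *move* $A$ to any fitting tuple right of $\vec z$ whose existential members are unused. The old assertion remains available.

A *guard* is a quantifier-free formula $g$. Write $g\Rightarrow A$ for $\bar g\vee A$.

**Lemma 6.** X performs the following operations on asserted formulas, in size polynomial in the formulas involved.

- (a) Assert $0\Rightarrow A$. From $g\Rightarrow A$ and the propositional formula $h\to g$, obtain $h\Rightarrow A$.
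- (b) From $g\Rightarrow A$ and $h\Rightarrow B$, obtain $(g\circ h)\Rightarrow(A\circ B)$ for $\circ\in\{\wedge,\vee\}$.
- (c) From $g\Rightarrow A(t)$, with $t$ a variable or constant, obtain $g\Rightarrow\exists xA(x)$.
- (d) From $g\Rightarrow A$ and $h\Rightarrow A$, obtain $(g\vee h)\Rightarrow A$.
- (e) From $g\Rightarrow A(0)$ and $h\Rightarrow A(1)$, obtain $(g\wedge h)\Rightarrow\forall xA(x)$.
- (f) From $g\Rightarrow A$ and $h\Rightarrow\bar A$, derive $\neg(g\wedge h)$.

*Proof.* To *append* a variable is to insert it at the right end of the prefix.

(a) For the first claim, append a fitting tuple $\vec z$ and derive $1\vee A\langle\vec z\rangle$. For the second, move the premise to an appended tuple and use Frege.

(b) Move the first premise to an appended tuple $\vec z$. Then move the second to an appended tuple $\vec w$. Since $(A\circ B)\langle\vec z,\vec w\rangle=A\langle\vec z\rangle\circ B\langle\vec w\rangle$, Frege gives the conclusion.

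(c) Append an existential $e$ and define $e\leftrightarrow t$. Move the premise to an appended tuple $\vec z$. Frege gives $\bar g\vee A(e)\langle\vec z\rangle$, which is $(g\Rightarrow\exists xA)\langle e,\vec z\rangle$.

(d) Go through the quantifiers of $A$ in order. For a universal quantifier, append one universal variable. For an existential quantifier, append three existential variables $e^0<e^1<e$. This gives three fitting tuples $\vec z^{\,0},\vec z^{\,1},\vec z$ with the same universal members.

Move $g\Rightarrow A$ to $\vec z^{\,0}$ and $h\Rightarrow A$ to $\vec z^{\,1}$. Define $e\leftrightarrow\mathrm{ite}(h,e^1,e^0)$ at each existential position. By cases on $h$, Frege derives $(g\vee h)\to A\langle\vec z\rangle$.

(e) Append a universal variable $v$, and then three tuples as in (d). Move $g\Rightarrow A(0)$ to $\vec z^{\,0}$ and $h\Rightarrow A(1)$ to $\vec z^{\,1}$. Define $e\leftrightarrow\mathrm{ite}(v,e^1,e^0)$ at each existential position. By cases on $v$, Frege derives $(g\wedge h)\to A(v)\langle\vec z\rangle$. This asserts the conclusion with the tuple $(v,\vec z)$.

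(f) Let $A$ have $n$ quantifiers, and append $\exists e_1\forall u_1\cdots\exists e_n\forall u_n$. The $i$th quantifier is existential in one of $A,\bar A$ and universal in the other. Move both premises, using $e_i$ for the existential occurrence and $u_i$ for the universal one.

If $e_i\leftrightarrow u_i$ holds for all $i$, the resulting matrices of $A$ and $\bar A$ contradict each other. So Frege derives $H_n$, where

$$H_i=\neg(g\wedge h)\vee\bigvee_{j\le i}(e_j\oplus u_j).$$

The rightmost variable of $H_i$ is $u_i$. Thus (Exp) gives $H_i[0/u_i]$ and $H_i[1/u_i]$, and Frege then gives $H_{i-1}$. We end with $H_0$. ∎

The last step of (f) is the familiar duality argument for eFrege+∀red [2, 4]. Lemma 5 supplies the quantifier order that it needs.

### 3.4 The simulation

Let a G-refutation of $\Phi=\Pi\varphi$ be given. We first put it in a standard form.

The witnesses in quantifier rules may be assumed to be variables or constants (cf. [9]). Indeed, induction on $A$ gives polynomial-size proofs, using only such witnesses, of

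$$A\vdash A,\qquad B,A(B)\vdash A(1),\qquad A(B)\vdash A(0),B.$$

These yield $A(B)\vdash\exists xA(x)$. The universal case is dual.

Now move all formulas to the right of the turnstile and push negations inward. We obtain a dag-like derivation of $\{\bar\Phi\}$ whose lines are sets of formulas, read disjunctively. The axioms are $\{p,\neg p\}$ and $\{1\}$. The rules are weakening and

$$\frac{\Delta,A,B}{\Delta,A\vee B}\qquad\frac{\Delta,A\quad\ \Delta,B}{\Delta,A\wedge B}\qquad\frac{\Delta,A(t)}{\Delta,\exists xA(x)}\qquad\frac{\Delta,A(p)}{\Delta,\forall xA(x)}\qquad\frac{\Delta,A\quad\ \Delta,\bar A}{\Delta}.$$

Here $t$ is a variable or constant, and $p$ is not free in the conclusion. Let $N$ be the size of this derivation, and let $\vec p$ list all its free variables.

For a line $\Lambda=\{A_1,\dots,A_k\}$, define the closed QBF

$$\widehat\Lambda=\forall\vec p\ \exists s_1\cdots\exists s_k\ \Big[(s_1\vee\dots\vee s_k)\wedge\bigwedge_i(s_i\Rightarrow A_i)\Big].$$

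We assert $\widehat\Lambda$ for each line in turn. To process a line, first append a fresh tuple $\vec u$ of universal variables. During this step, read all formulas with $\vec u$ in place of $\vec p$.

Call a list $A_1,\dots,A_k$ *realized* if there are guards $g_i$ such that $\bigvee_i g_i\in\Gamma$ and each $g_i\Rightarrow A_i$ is asserted.

**Unpacking.** Suppose $\widehat\Lambda$ was asserted in an earlier step. Move it to $(\vec u,\vec s,\vec z)$, where $\vec s,\vec z$ are newly appended. Splitting the conjunction realizes $\Lambda$ with guards $s_i$. Two premises can be unpacked onto the same $\vec u$.

**Packing.** Suppose $\Lambda$ is realized with guards $g_i$. Append existential variables $s_i$ and define $s_i\leftrightarrow g_i$. Derive $\bigvee_i s_i$, and use (a) to assert each $s_i\Rightarrow A_i$. Move these assertions, in order, to appended tuples, and take the conjunction. The result is $\widehat\Lambda\langle\vec u,\vec s,\vec z\rangle$ with a fitting tuple.

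So it suffices to realize the conclusion of each rule. If a formula receives two guards, we merge them by (d). In particular, we do this for the side formulas of binary rules.

- **Axioms.** Each formula is its own guard.
- **Weakening.** Unpack the premise, and give each new formula the guard 0 by (a).
- **∨, ∧, ∃.** Unpack the premises and apply (b) or (c). The disjunction of the new guards follows by Frege from the disjunctions for the premises.
- **Cut.** Unpack both premises. Let $g,h$ guard $A,\bar A$. By (f) we have $\neg(g\wedge h)$. Together with the two disjunctions of guards, this gives the disjunction of the side guards.
- **∀, with eigenvariable $p_j$.** Move the closed form of the premise to $(\vec u,\vec s,\vec z)$. Before splitting it, apply (Exp) to $u_j$ with $b=0$ and with $b=1$. Insert each new copy immediately right of its original, so that the tuples still fit.

  Since $p_j$ is not free in the conclusion, splitting now realizes both $\Delta,A(0)$ and $\Delta,A(1)$. Let $h_b$ guard $A(b)$. By (e), $h_0\wedge h_1$ guards $\forall xA$. Merge the side guards by (d). If all side guards are false, then both $h_0$ and $h_1$ hold. So Frege derives the required disjunction.

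Finally, unpack the last line. This gives a variable $s\in\Gamma$ with $s\Rightarrow\bar\Phi$ asserted. The initial state asserts $\Phi$, so we also have $1\Rightarrow\Phi$. By (f) we derive $\neg s$, and hence 0.

Each $\widehat\Lambda$ has size $O(N)$. Each step starts from at most two such formulas, uses guards of constant size, and makes $O(N)$ calls to Lemmas 5 and 6. So the X-refutation has size polynomial in $N$. Lemma 4 now gives:

**Proposition 7.** G ≤ QRAT.

Every new variable was appended, or was inserted next to another new variable. So all new variables lie right of $\Pi$. The side conditions we used depend only on the relative order of variables, so the final prefix could be declared at the start. This proves the claim about vacuous quantifiers in the introduction.

## 4. G p-simulates independent extension

**Proposition 8.** IndExt ≤ G on QBFs, and IndExt ≤ G(R) on DQBFs.

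We replace each existential variable by a quantified formula that defines its Skolem function. We use three standard facts about G and G(R), each with polynomial cost.

- From a derived sequent one derives any substitution instance. Quantify universally, instantiate and cut.
- The sequent $B\leftrightarrow C,\,F(B)\vdash F(C)$ is provable, by induction on $F$.
- Consequently, $\exists yF(y)$ is provably equivalent to $F(0)\vee F(1)$. If $\vec y$ is not free in $\vec B$, then $\exists\vec y\,(\vec y=\vec B\wedge F(\vec y))$ and $\forall\vec y\,(\vec y=\vec B\to F(\vec y))$ are provably equivalent to $F(\vec B)$.

Equality of tuples means componentwise equivalence.

*Proof.* Fix an IndExt refutation of $\Phi$, whose matrix is $\varphi$. Let $U$ list all universal variables of the refutation. Let $v_1,\dots,v_m$ list its existential variables. The input variables come first, in prefix order if $\Phi$ is a QBF. The others follow in order of introduction.

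Give each $v_i$ a partial assignment $\alpha_i$ and a formula $B_i(U,v_1,\dots,v_{i-1})$, as follows.

| Kind of variable | $\alpha_i$ | $B_i$ |
|---|---|---|
| extension variable | its $\alpha$ | its $B$ |
| added without a definition | empty | $0$ |
| input variable, DQBF case | empty | $R_{v_i}(D_{v_i})$ |
| input variable, QBF case | empty | $\Psi[1/v_i]$, where $\exists v_i\Psi$ is the suffix of $\Phi$ starting at $v_i$ |

In every case,

$$D(B_i)\setminus\mathrm{var}(\alpha_i)\subseteq D_{v_i}.\tag{1}$$

In the last row this holds because the prefix is linear. No relation symbols occur in the QBF case.

**Step 1: short definitions.** We construct polynomial-size formulas $A_i(U)$ and proofs of

$$A_i\leftrightarrow B_i^*[\alpha_i].\tag{2}$$

Here $F^*$ is $F$ with each free $v_j$ replaced by $A_j$, and $[\alpha_i]$ then substitutes the constants of $\alpha_i$.

Unfolding (2) directly could take exponential size, so we use the sharing device of Stockmeyer and Meyer [15]. Let $U_i$ be the tuple $U$ with the constants of $\alpha_i$ substituted. Put $W_0=1$. For tuples $\vec y,\vec y\,',\vec z$ of length $i-1$, put

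$$A_i(U)=\exists\vec y\,'\,\big(W_{i-1}(U_i,\vec y\,')\wedge B_i(U_i,\vec y\,')\big),$$

$$\begin{aligned}W_i(U,\vec y,y_i)=\exists\vec y\,'\Big[&\big(y_i\leftrightarrow B_i(U_i,\vec y\,')\big)\ \wedge\\ &\forall V\,\forall\vec z\,\Big(\big((V,\vec z)=(U,\vec y)\vee(V,\vec z)=(U_i,\vec y\,')\big)\to W_{i-1}(V,\vec z)\Big)\Big].\end{aligned}$$

Since $W_{i-1}$ occurs only once in $W_i$, all these formulas have polynomial size. By induction on $i$, we derive (2) together with

$$W_i(U,y_1,\dots,y_i)\leftrightarrow\bigwedge_{j\le i}\big(y_j\leftrightarrow A_j(U)\big).\tag{3}$$

The universally quantified part of $W_i$ is provably equivalent to $W_{i-1}(U,\vec y)\wedge W_{i-1}(U_i,\vec y\,')$. By a substitution instance of (3) for $i-1$, the second conjunct says that $y'_j\leftrightarrow A_j(U_i)$ for all $j<i$.

We can therefore eliminate $\exists\vec y\,'$ by substituting these values. In $A_i$ this gives (2). In $W_i$ it gives $W_{i-1}(U,\vec y)\wedge(y_i\leftrightarrow A_i)$, and hence (3). Proofs are dags, so each stage adds only polynomially many symbols.

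**Step 2: independence.** For every $u\in U\setminus D_{v_i}$ and $b\in\{0,1\}$, we derive

$$A_i\leftrightarrow A_i[b/u].\tag{4}$$

Use induction on $i$. By (2) and its substitution instance, it suffices to prove the same equivalence for $B_i^*[\alpha_i]$.

If $u\in\mathrm{var}(\alpha_i)$, then $u$ is not free in that formula. Otherwise (1) gives $u\notin D(B_i)$. So $u$ is not free in $B_i$, and no $v_j$ free in $B_i$ depends on $u$. The induction hypothesis and replacement give $B_i^*\leftrightarrow B_i^*[b/u]$. Now substitute $\alpha_i$.

**Step 3: the matrix.** Let $H$ be $\mathrm{Sk}(\Phi)$ in the DQBF case and $\Phi$ in the QBF case. We derive $H\vdash\varphi^*$. In the DQBF case this follows from instantiation and (2).

In the QBF case, we derive $\Phi\vdash\Psi^*$ for successively shorter suffixes $\Psi$ of $\Phi$. A universal quantifier is instantiated by the corresponding variable of $U$.

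At the quantifier $\exists v_i$ we have $\Phi\vdash\exists t\,\Theta(t)$ for some $\Theta$, and (2) reads $A_i\leftrightarrow\Theta(1)$. If $A_i$ holds, then $\Theta(1)$ holds. If $A_i$ fails, then $\Theta(1)$ fails, so $\Theta(0)$ holds. In both cases replacement gives $\Theta(A_i)$, as required.

**Step 4: the refutation.** We derive $H\vdash L^*$ for each line $L$.

- Matrix clauses follow from Step 3.
- Frege steps are preserved under substitution.
- An extension line becomes $\alpha_i\to(A_i\leftrightarrow B_i^*)$. This follows from (2) and replacement.
- For a reduction, substitute $b$ for $u$ in $H\vdash L^*$. The closed formula $H$ is unchanged. No existential variable $v_j$ of $L$ depends on $u$, so (4) lets us replace each $A_j[b/u]$ by $A_j$. This gives $H\vdash(L[b/u])^*$.

The last line gives $H\vdash0$, and hence $H\vdash$. ∎

## 5. DQRAT p-simulates independent extension

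Here we expand a universal variable and fold the halves together along the same variable.

An application of DRRS may remove more dependencies than we want. This is harmless. To enlarge $D_x$ again, define a fresh $x'\leftrightarrow x$ with the desired dependency set, copy the clauses containing $x$ by ATA, and delete all clauses containing $x$. We therefore work up to renaming of existential variables.

**Lemma 9.** Let $\psi$ be the current matrix and let $u$ be universal. Let $S$ be the set of existential variables of $\psi$ that depend on $u$. In polynomial size, DQRAT derives

$$\psi\wedge\bigwedge_{x\in S}\big(x\leftrightarrow\mathrm{ite}(u,x^1,x^0)\big),$$

where $x^0,x^1$ are new variables with dependency set $D_x\setminus\{u\}$.

*Proof.* Introduce $x^0,x^1$ with dependency set $D_x$, and define both as copies of $x$. By ATA, derive

$$\chi_0=\{C[S^0/S]: C\in\psi,\ \bar u\notin C\},\qquad\chi_1=\{C[S^1/S]: C\in\psi,\ u\notin C\}.$$

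Delete every clause outside $\chi_0\cup\chi_1$.

All pivots of a $u$-path now lie in $S^0\cup S^1$, and no clause contains variables from both sets. So a path with a pivot in $S^0$ lies in $\chi_0$ and meets no $\bar u$. Likewise, a path with a pivot in $S^1$ meets no positive $u$. Hence DRRS removes $u$ from the dependency sets of all the copies. UR then gives

$$\psi[0/u,S^0/S]\wedge\psi[1/u,S^1/S].$$

The variables of $S$ no longer occur in the matrix. Reintroduce each $x\in S$, with its original dependency set, by the definition $x\leftrightarrow\mathrm{ite}(u,x^1,x^0)$.

For $C\in\psi$, each of $C\vee u$ and $C\vee\bar u$ is tautological or follows by ATA. Indeed, its negation fixes $u$, and the definitions then falsify the corresponding copy of $C$. So we recover $C$. Finally, delete the auxiliary clauses. ∎

**Proposition 10.** IndExt ≤ DQRAT.

*Proof.* We simulate IndExtQURes, keeping all derived clauses in the matrix. Resolution is an ATA step. Reduction is a UR step, after which ATA restores the premise.

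Consider an extension $\alpha\to(v\leftrightarrow\neg(y_1\wedge y_2))$ with $\alpha=l_1\wedge\dots\wedge l_k$. Define $t_0\leftrightarrow\neg(y_1\wedge y_2)$ with dependency set $D_{y_1}\cup D_{y_2}$. For $j=1,\dots,k$, we obtain a variable $t_j$ with

$$l_j\to(t_j\leftrightarrow t_{j-1}),\qquad D_{t_j}=D_{t_{j-1}}\setminus\{\mathrm{var}(l_j)\}.$$

If $t_{j-1}$ does not depend on $\mathrm{var}(l_j)$, take $t_j=t_{j-1}$. Otherwise apply Lemma 9 to $\mathrm{var}(l_j)$, and let $t_j$ be the appropriate copy of $t_{j-1}$. Of the new clauses, keep only the two that express the displayed implication.

Now take $v=t_k$. It has the required dependency set, and its three extension clauses follow by ATA. Each use of Lemma 9 leaves only two additional clauses, so the whole simulation is polynomial. ∎

This simulation introduces no universal variables beyond those of the given refutation.

## 6. Independent extension p-simulates G(R)

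The treatment of quantifiers below is that of Chew and Peitl [6]. We add the relation symbols.

**Proposition 11.** G(R) ≤ IndExt.

*Proof.* We use two devices in IndExt.

- For a variable $y$ and a universal variable $x$, the *cofactor* $y|_{x=b}$ is the extension variable defined by $(x\leftrightarrow b)\to(y|_{x=b}\leftrightarrow y)$. It does not depend on $x$.
- **(Sub)** If no existential variable of $L$ depends on $x$, then $L$ yields $L[t/x]$ for any $t$. Reduce with both constants and argue by cases on $t$.

Rename the variables of the G(R)-proof apart from those of the input. Add all of them, free and bound, as universal variables. For each subformula $A$ in the proof, we introduce a variable or constant $[A]$ that depends only on variables occurring free in $A$.

Variables and constants represent themselves. Connectives are handled by ordinary extension. For quantifiers, define

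$$[\forall xA]\leftrightarrow[A]|_{x=0}\wedge[A]|_{x=1},\qquad[\exists xA]\leftrightarrow[A]|_{x=0}\vee[A]|_{x=1}.$$

For an atom $R_e(B_1,\dots,B_k)$ with $D_e=(u_1,\dots,u_k)$, put $e_0=e$ and define

$$e_j\leftrightarrow\mathrm{ite}\big([B_j],\ e_{j-1}|_{u_j=1},\ e_{j-1}|_{u_j=0}\big).$$

Let $[R_e(\vec B)]=e_k$. It depends on no $u_j$, and Frege gives

$$\bigwedge_j(u_j\leftrightarrow[B_j])\to\big(e\leftrightarrow[R_e(\vec B)]\big).\tag{5}$$

Combine two instances of (5) to eliminate $e$. Then use (Sub) to put $[B_j]$ for each $u_j$. This gives

$$\bigwedge_j([B_j]\leftrightarrow[C_j])\to\big([R_e(\vec B)]\leftrightarrow[R_e(\vec C)]\big).\tag{6}$$

Next, for each witness or eigenvariable $B$ substituted for $x$ in a quantifier rule, we derive

$$(x\leftrightarrow[B])\to\big([A]\leftrightarrow[A[B/x]]\big)\tag{7}$$

by induction on $A$. This is trivial if $x$ is not free in $A$. Connectives use Frege, and relation atoms use (6). If $A=Qy\,A'$, the induction hypothesis gives

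$$(y\leftrightarrow b)\wedge(x\leftrightarrow[B])\to\big([A']|_{y=b}\leftrightarrow[A'[B/x]]|_{y=b}\big).$$

No existential variable here depends on $y$. Reduce $y$ to $b$, for both values of $b$, and apply the definitions.

Translate a sequent as the disjunction of $\neg[A]$ for its left formulas and $[A]$ for its right formulas. Propositional rules follow by Frege. The axioms for relation symbols follow from (6). We treat the universal rules; the existential rules are dual.

- **∀-left.** The definitions give $[\forall xA]\to[A]$. With (7) we get $(x\leftrightarrow[B])\to([\forall xA]\to[A[B/x]])$. Use (Sub) to put $[B]$ for $x$, and combine the result with the premise.
- **∀-right.** Let the translated premise be $C\vee[A[p/x]]$. By (7) we get $(x\leftrightarrow b)\wedge(p\leftrightarrow b)\to C\vee[A]|_{x=b}$. By the eigenvariable condition, no existential variable here depends on $p$. None depends on $x$ either. Reduce both to $b$. The two values of $b$ give $C\vee[\forall xA]$.

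We thus derive $\neg[\mathrm{Sk}(\Phi)]$. Write the renamed $\mathrm{Sk}(\Phi)$ as $\forall U'\varphi'$. The input matrix and (5) give $(U=U')\to[\varphi']$. Applying (Sub) to $U$ gives $[\varphi']$.

From any derived $[A]$, reduction gives both cofactors and hence $[\forall xA]$. So we also derive $[\mathrm{Sk}(\Phi)]$, and then 0. ∎

**Proof of Theorem 2.** Propositions 8 and 11 give IndExt ≡ G(R). Proposition 10 and [6] give IndExt ≡ DQRAT. ∎

**Proof of Theorem 1.** Proposition 7 and [5] give QRAT ≡ G. Proposition 8 gives IndExt ≤ G.

The converse G ≤ IndExt is in [6], and it also follows from Proposition 11. For a QBF $\Phi$, G(R) proves $\mathrm{Sk}(\Phi)\vdash\Phi$ by introducing the quantifiers of $\Phi$ from the inside out, with witnesses $R_x(D_x)$.

Theorem 2 gives the equivalence with DQRAT. ∎

## 7. The tautology-free dependency scheme

Let $Z$ be the set of existential variables with empty dependency set. Two clauses *clash* if they contain complementary $Z$-literals. A $u$-path is *tautology-free* if no two consecutive clauses clash. The scheme of [1] keeps $u$ in $D_x$ exactly when $x$ is a pivot on a tautology-free $u$-path from a clause containing $u$ to a clause containing $\bar u$.

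**Proof of Theorem 3.** Treat the universal variables $u$ one at a time, always computing paths in the original DQBF. Let $S$ be the set of existential variables that originally depend on $u$. For $x\in S$, let $x^0,x^1$ be the cofactors at $u$ of its current copy. By Frege and reduction, we derive that the values $x^b$ satisfy the matrix with $u=b$.

Call a clause *live* if all its $Z$-literals are false. Let $L_0$ be the least set of $S$-literals with the following closure property:

> Let $l$ be an $S$-literal of a live clause $C$. If $u\in C$, or if $C$ contains another $S$-literal $k$ with $\bar k\in L_0$, then $l\in L_0$.

Define $L_1$ in the same way, with $\bar u$ in place of $u$.

Membership in these sets is computed by circuits in $Z$ that run $2|S|$ rounds. Their gates are extension variables with empty dependency set. Frege proves the closure properties by counting the rounds that add a literal.

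*Claim.* If the scheme removes $u$ from $D_x$, then Frege refutes "$l\in L_0$ and $\bar l\in L_1$" for each literal $l$ of $x$.

Let $T_0(l)$ be the set of clauses that contain $l$ and end a tautology-free $u$-path from a clause containing $u$, where the last pivot (if any) is not $\mathrm{var}(l)$. Define $T_1(l)$ likewise from $\bar u$. These sets are computable in polynomial time.

Live clauses never clash. So induction on the rounds proves that if $l\in L_b$, then some member of $T_b(l)$ is live. But every member of $T_0(l)$ clashes with every member of $T_1(\bar l)$. Otherwise the two paths would join into a tautology-free path through $x$. This proves the claim.

Now define two new variables for each $x\in S$.

- Let $y_x^0=x^0$ if the literal of $x$ made true by $x^0$ is in $L_0$. Otherwise let $y_x^0=x^1$.
- Let $y_x^1=x^1$ if the literal of $x$ made true by $x^1$ is in $L_1$. Otherwise let $y_x^1=y_x^0$.

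The values $y^0$ satisfy the matrix with $u=0$. To see this, suppose they falsify $C$. Then $C$ is live and $\bar u\notin C$. Some $S$-literal $l\in C$ is true under the values $x^0$. Since $l$ is false under $y^0$, it is not in $L_0$, and it is false under the values $x^1$.

By closure, $u\notin C$. So the values $x^1$ satisfy another $S$-literal $k\in C$. Since $k$ is false under $y^0$, we have $\bar k\in L_0$. Closure gives $l\in L_0$, a contradiction. This case analysis is a polynomial-size Frege derivation.

The symmetric argument, with $(x^1,y^0,L_1)$ in place of $(x^0,x^1,L_0)$, shows that the values $y^1$ satisfy the matrix with $u=1$.

If $y_x^0\ne y_x^1$, then $l\in L_0$ and $\bar l\in L_1$ for a literal $l$ of $x$. So the claim yields $y_x^0\leftrightarrow y_x^1$ whenever the scheme removes $u$ from $D_x$. In that case take $y_x^0$ as the new copy of $x$. Otherwise define the new copy as $\mathrm{ite}(u,y_x^1,y_x^0)$.

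By cases on $u$, Frege derives the matrix in the new copies. The required dependencies on $u$ are gone, and no dependency has been added. The matrix keeps its size, so repeating this for every $u$ takes polynomial size. ∎

Shrinking dependency sets preserves IndExt refutations. So by Theorems 1 and 2, applying this scheme before any IndExt refutation can be certified at polynomial cost in DQRAT, and in QRAT when the input is a QBF.
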